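\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathfrak}
\newcommand{\tg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\title[Closed sub-Riemannian geodesics]{Closed sub-Riemannian geodesics on totally geodesic foliations}
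\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sub-Riemannian geodesic flow of a totally geodesic Riemannian foliation on a compact manifold has infinitely many periodic orbits whenever the horizontal bundle is bracket-generating. Counted up to symmetry, the number of closed normal geodesics of length at most $L$ grows at least like $L^2\log L$, and the Hopf fibrations show that this rate is sharp. Nothing is assumed about the step, the abnormal curves, the leaves or the topology of the manifold.
\end{abstract}

\maketitle

\section{Introduction}
Closed geodesics have been a central subject of Riemannian geometry since Hadamard and Poincar\'e. Lyusternik and Fet showed that every compact Riemannian manifold has one. Finding infinitely many is much harder, and for spheres of all dimensions it was achieved only recently \cite{OAI26}. On a sub-Riemannian manifold, where the metric is defined on a subbundle $\calH$ of the tangent bundle, already the first periodic orbit is a problem. The energy levels of the geodesic flow are not compact, and a variational argument may end at an abnormal curve, which need not come from the flow at all \cite{Mon94}.

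The known results are of two kinds. The first kind is variational. Lerario and Mondino \cite{LM19} found one closed geodesic on every compact contact sub-Riemannian manifold, and proposed the study of existence and multiplicity in general. For other distributions they obtained a shortest loop, possibly abnormal, in each nontrivial homotopy class. See \cite{ABL17} for min-max theory with fixed endpoints under a hypothesis on the abnormal curves. The second kind rests on a detailed description of the flow. This is available on spheres \cite{CMV11,KV15}, for certain structures on compact Lie groups \cite{DK+18}, and, in dimension three, near a nondegenerate closed Reeb orbit and on quotients of $\mathrm{PSL}_2(\R)$ \cite{CdV22}.

Here we settle existence and multiplicity for the structures that come from totally geodesic Riemannian foliations. This class contains Sasakian and K-contact manifolds, twistor spaces, and all bundles with a bracket-generating connection and compact structure group. It is the main setting for curvature-dimension inequalities in sub-Riemannian geometry \cite{BG17,GT16}. Godoy Molina and Grong \cite{GG15} characterized it, among foliations, by the property that the Riemannian and sub-Riemannian geodesic flows commute. We show that on every compact manifold of this class the number of essentially different closed normal geodesics of length at most $L$ grows at least like $L^2\log L$. The rate cannot be improved. The class includes structures of every step and structures with strictly abnormal minimizers, and as far as we know not even one periodic orbit was known in this generality. Arbitrary compact sub-Riemannian manifolds are outside the reach of our method.

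Section~\ref{sec:results} contains the definitions, the statements and three examples. All proofs are collected in Section~\ref{sec:proofs}.

\subsection{Notation and conventions}
Manifolds are smooth, and connected unless they are introduced as bundles of frames. The identity component of a Lie group $G$ is $G^0$, and its Lie algebra is $\fr g$. Groups act on the left, and act on covectors by cotangent lift. We identify $Y\in\fr g$ with the vector field it generates, with value $Y_x$ at $x$. The centralizer of $\delta$ in $G$ is $G^\delta$, and $\fr g^\delta$ is the fixed space of $\Ad_\delta$. The letters $a$ and $C$ denote positive constants that may change from line to line.

\section{Closed geodesics: Statement of the results}\label{sec:results}

\subsection{The counting function}
Let $(M,\tg)$ be a compact Riemannian manifold with a foliation $\calF$ whose leaves have dimension $m\geq1$. Let $\calV$ be the tangent bundle of the leaves and put $\calH=\calV^\perp$. We assume throughout that
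\begin{enumerate}[\rm (i)]
\item $\calF$ is \emph{totally geodesic} and \emph{Riemannian}, that is, $(\mathcal L_X\tg)(Y,Y)=0$ and $(\mathcal L_Y\tg)(X,X)=0$ for all sections $X$ of $\calH$ and $Y$ of $\calV$;
\item $\calH$ is bracket-generating.
\end{enumerate}
The sub-Riemannian Hamiltonian is $H(p)=\frac12\big|p|_{\calH}\big|^2$. We call the integral curves of $\vec H$ \emph{extremals}. A \emph{closed geodesic of length at most $L$} is the projection $\gamma:\R\to M$ of an extremal in $\{H=\frac12\}$ that has a period in $(0,L]$. Thus closed geodesics are normal, and iterates are not counted separately.

Closed geodesics often come in continuous families, so we identify those that differ for a trivial reason. A \emph{symmetry} is an isometry of $(M,\tg)$ preserving $\calF$. Two horizontal curves $\R\to M$ are \emph{equivalent} if one is obtained from the other by finitely many of the following moves: shifting the parameter, applying a symmetry, and sliding along the leaves. Sliding means passing from $\gamma_0$ to $\gamma_1$ through a smooth family $\gamma_\rho$ of horizontal curves with $\partial_\rho\gamma_\rho\in\calV$. Let $N(L)$ be the number, possibly infinite, of equivalence classes of closed geodesics of length at most $L$.

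\begin{theorem}\label{th:main}
There is a constant $a>0$ such that
$$N(L)\geq a\,L^2\log L$$
for all sufficiently large $L$. In particular, the sub-Riemannian geodesic flow has infinitely many inequivalent periodic orbits.
\end{theorem}

\subsection{Symmetries along the leaves}
The manifold $M$ need not carry vertical Killing fields, but a bundle over it always does.

\begin{proposition}\label{prop:Q}
There is a complete Riemannian manifold $Q$ with a subbundle, again denoted by $\calH$, that has the following properties. All isometries and Killing fields mentioned preserve $\calH$.
\begin{enumerate}[\rm (a)]
\item $M=Q/K$ for a closed group $K$ of isometries acting freely, and the projection maps $\calH$ isometrically onto $\calH$.
\item There is a Lie algebra $\fr v\supset\fr k$ of Killing fields which trivializes the preimage of $\calV$, so that $TQ=\calH\oplus\fr v$. The group $V$ that it generates has compact closure $G$.
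\item $K$ normalizes $\fr v$ and acts on it faithfully and orthogonally. The subgroup of $K$ acting trivially on the center of $\fr v$ is compact.
\item Every symmetry of $M$ lifts to an isometry of $Q$ normalizing $K$ and $\fr v$.
\end{enumerate}
\end{proposition}

Theorem~\ref{th:main} is a consequence of the following alternative.

\begin{theorem}\label{th:growth}
Let $Q$, $K$ and $\fr v$ have the properties listed in Proposition~\ref{prop:Q}. Then there is $a>0$ such that the following holds for large $L$.
\begin{enumerate}[\rm (a)]
\item If $K$ is compact and $r=\rank\fr v-\rank\fr k$, then
$$N(L)\geq a\max\{L^2\log L,\;L^{r+1}\}.$$
\item If $K$ is not compact, then $N(L)\geq e^{aL}$.
\end{enumerate}
\end{theorem}

\subsection{Geodesics with prescribed holonomy}\label{sec:twist}
We find closed geodesics by minimizing length among curves that close up modulo an isometry. Let $Q$ and $K$ be as above. In this subsection, $G\supset K^0$ may be any compact connected group of isometries of $Q$ that preserves $\calH$ and satisfies $\calH+\fr g=TQ$. Its momentum map $\Phi:T^*Q\to\fr g^*$, $\Phi(p)(Y)=p(Y)$, is constant along extremals.

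Fix $\delta\in K$ normalizing $G$ and such that $\Ad_\delta$ is semisimple on $\fr g$. Let $T$ be a maximal torus of $G^\delta$ and let $S\subset T$ be a subtorus. Put
$$\fr m=\{\mu\in\fr g^*\colon \mu\text{ is fixed by $\delta$ and $T$, and }\mu|_{\fr s}=0\}.$$
Restriction to $\fr t$ identifies $\fr m$ with $(\fr t/\fr s)^*$. For a coset $\theta\in T/S$, let $\ell(\theta)\in[0,\infty]$ be the infimum of the lengths of horizontal curves $c:[0,1]\to Q$ satisfying
\begin{equation}\label{twist}
c(1)=\delta t\,c(0)
\end{equation}
for some $t\in\theta$. The starting point is free. A pair $(c,t)$ attaining the infimum, with $c$ of constant speed, is a \emph{minimizer}. Let $U=\{\ell<\infty\}$. Let $\Theta_R$ be the set of $\theta\in U$ having a minimizer $(c,t)$ such that $c$ is the projection of an extremal $\lambda$ with
\begin{equation}\label{lift}
\lambda(1)=\delta t\,\lambda(0),\qquad \Phi(\lambda)\in\fr m,
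\end{equation}
and $|\lambda(0)|\leq R$. We need two conditions.
\begin{enumerate}
\item[({\sf A})] Every element of $\fr m$ is $G$-conjugate to one that vanishes on $\fr k$.
\item[({\sf B})] For every $L$ there is a compact set $Q_L\subset Q$ with the following property. If $c$ has length at most $L$ and satisfies \eqref{twist} with $t\in T$, then $kc(0)\in Q_L$ for some $k\in K$ that normalizes $G$ and commutes with $\delta$ and $T$.
\end{enumerate}

\begin{theorem}\label{th:twist}
Assume {\rm({\sf A})} and {\rm({\sf B})}. Then $U$ is open, $\ell$ is continuous on $U$, and each $\Theta_R$ is closed in $U$. The union of the interiors of the sets $\Theta_R$ is dense in $U$.
\end{theorem}

\begin{remark}
Minimizing the displacement of an isometry is a classical device, see Grove \cite{Gro73}. On principal bundles it is a version of Montgomery's isoholonomic problem \cite{Mon90}. Closed geodesics arise only from points $\theta$ of finite order, which form a countable set, so we need normal minimizers over an \emph{open} set of parameters. To get them we adapt the penalization of Rifford and Tr\'elat \cite{RT05} and a rank argument of Agrachev \cite{Agr09}, both devised for the distance from a point. In our problem minimizers are not unique, $\calH$ need not be bracket-generating on $Q$, and the momentum has to lie in $\fr m$ for the extremal to descend to $M$.
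\end{remark}

\subsection{Examples}
\begin{example}[Principal bundles]
Let $M\to B$ be a principal bundle over a compact Riemannian manifold, with compact connected structure group $G\neq\{e\}$ and a bracket-generating connection. We may take $Q=M$ and $K=\{e\}$. Indeed, a vertical vector field preserving $\calH$ is determined by its value at one point. So $\fr g$ consists of all such fields, and symmetries normalize it.

Apply Theorem~\ref{th:twist} with $\delta=e$ and $S=\{e\}$. For an open dense set of conjugacy classes in $G$, some shortest loop in $B$ with holonomy in that class is a periodic trajectory of a particle in the gauge field, in the sense of \cite[Chapter~12]{Mon02}. By Theorem~\ref{th:growth}, $N(L)\geq aL^{\rank G+1}$. The strictly abnormal minimizers of \cite{Mon94} already occur on circle bundles over surfaces.
\end{example}

\begin{example}[Hopf fibrations]
Consider a complex, quaternionic or octonionic Hopf fibration of the unit sphere. Let $p\in T_x^*M$ have horizontal part of length $1$ and vertical part of length $b$, and put $w=\sqrt{1+b^2}$. The symmetries act transitively on the set of such covectors for fixed $b$ (the groups are described in \cite{GWZ86}). So $b$ determines the class of the geodesic.

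Suppose that its extremal has period $\tau$. By the commutation of flows in \cite{GG15}, the Riemannian geodesic of $p$, which has speed $w$, is at time $\tau$ at the same point as a great circle of speed $b$ in the fiber through $x$. The fiber is a great sphere, which the first curve meets only at $\pm x$. Hence $(w+b)\tau=2\pi q_1$ and $(w-b)\tau=2\pi q_2$ with positive integers $q_1,q_2$. They determine $b$, and $\tau^2=4\pi^2q_1q_2$. Therefore
$$N(L)\leq\#\{(q_1,q_2)\colon 4\pi^2q_1q_2\leq L^2\}=O(L^2\log L),$$
and Theorem~\ref{th:main} is sharp. For the complex fibrations these closed geodesics were computed in \cite{CMV11,KV15}.
\end{example}

\begin{example}[A solvmanifold]
Let $A\in\mathrm{SL}_4(\Z)$ have characteristic polynomial $x^4-x^3-x^2-x+1$. Its eigenvalues are $e^{\pm\beta}$ and $e^{\pm i\omega}$, with $\beta>0$ and $\omega/\pi$ irrational. Its mapping torus is $M=(\Z^4\rtimes\Z)\backslash(\R^4\rtimes\R)$. There is a left-invariant frame whose nonzero brackets are
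$$[X,E_\pm]=\pm\beta E_\pm,\qquad [X,Y_1]=\omega Y_2,\qquad [X,Y_2]=-\omega Y_1.$$
Declare $X$, $E_++Y_1$, $E_-$, $Y_1$, $Y_2$ orthonormal, and let $Y_1,Y_2$ span $\calV$. Then (i) and (ii) hold. We may take $Q=\Z^4\backslash(\R^4\rtimes\R)$ and $K=\Z$, which acts on $\fr v=\R^2$ by irrational rotations. So case (b) of Theorem~\ref{th:growth} does occur.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:Q}}
The first step combines the tangential parallelism of Cairns \cite{Cai86} with an argument going back to Singer \cite{Sin60}.

\emph{Step 1: a Lie algebra on a frame bundle.}
Let $F$ be the bundle of orthonormal frames of $\calV$. Over each leaf it is the frame bundle of that leaf. Let $\fr p$ be the real span of the fundamental vector fields of $\mathrm O(m)$ and the standard horizontal fields of the Levi-Civita connections of the leaves.

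Let $X$ be a local horizontal field whose flow preserves $\calF$. This flow is isometric between plaques, since $\calF$ is totally geodesic. It therefore lifts to $F$, and its generator $\widehat X$ commutes with $\fr p$ and $\mathrm O(m)$. The field $\widehat X$ is the lift of $X$ for the partial connection $\nabla_XY=\mathrm{pr}_{\calV}[X,Y]$ on $\calV$. So these lifts span a subbundle $\calH$ with $TF=\calH\oplus\fr p$. Since $\calF$ is Riemannian, there are local orthonormal frames of such fields $X$. Hence the flows of $\fr p$ preserve $\calH$ and its metric.

Let $\calA_j$ be the span of the structure functions of $\fr p$ and their derivatives along $\fr p$ up to order $j$. It is finite-dimensional, invariant under $\mathrm O(m)$, and annihilated by every $\widehat X$. The evaluation map $F\to\calA_j^*$ is thus equivariant and constant along horizontal curves. By Chow's theorem on $M$, its image is a single orbit. The stabilizers of the image of a fixed frame decrease with $j$, so they are eventually equal to a compact group $\widehat K$. Consequently the common level set $P$ of $\calA=\bigcup\calA_j$ through that frame is a principal $\widehat K$-bundle over $M$, and $\calH$ is tangent to it.

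A field $Y\in\fr p$ is tangent to $P$ at a point if and only if $Yf$ vanishes there for all $f\in\calA$. As $Yf\in\calA$, this does not depend on the point. Let $\fr l$ be the space of these fields. Then $TP=\calH\oplus\fr l$, and $\fr l$ is a Lie algebra because the structure functions are constant on $P$.

\emph{Step 2: reduction to compact type.}
For horizontal $X,X'$ on $P$, let $\Omega(X,X')$ be the $\fr l$-component of $[X,X']$. The values of this tensor on unit vectors form a compact subset of $\fr l$, invariant under $\widehat K$ and under the inner automorphisms of $\fr l$. Their span $\fr b$ is therefore an ideal with an inner product invariant under both groups. So $\fr b=[\fr b,\fr b]\oplus\fr a$, where $[\fr b,\fr b]$ is compact semisimple and $\fr a$ is the center. The distribution $\calH\oplus\fr b$ is involutive, so it projects onto $TM$ by (ii). This means that $\fr b+\widehat{\fr k}=\fr l$.

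Let $K^0$ be the identity component of the kernel of the action of $\widehat K$ on $\fr a$, with Lie algebra $\fr k$, and put $\fr v=\fr b+\fr k$. Since $\fr k$ acts on $\fr b$ by inner derivations, $\fr v$ is a quotient of $\fr b\rtimes\fr k\cong\fr b\oplus\fr k$ and is of compact type. Its center contains $\fr a$. Choose an inner product on $\fr v$ invariant under $\widehat K$ and under inner automorphisms. The action of $\widehat K$ on $\fr v/\fr k=\fr l/\widehat{\fr k}\cong\R^m$ is the standard one, hence faithful. In particular $\fr a\cap\fr k=0$.

The involutive distribution $\calH\oplus\fr v$ defines a flat connection on the principal bundle $P/K^0\to M$. Let $Q$ be one of its leaves in $P$, with the leaf topology, and let $K$ be the stabilizer of $Q$ in $\widehat K$. Then $\widehat M=Q/K^0$ is a normal covering of $M$ with group $\Gamma=K/K^0$. We give $\Gamma$ the discrete topology, so that $Q\to M$ is a principal $K$-bundle. Give $Q$ the orthogonal sum of the metrics of $\calH$ and $\fr v$. It is $K$-invariant, hence complete, and $\fr v$ consists of Killing fields. This proves (a), (c), and all of (b) except compactness.

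A symmetry of $M$ acts on $F$ preserving $\calH$ and each field of $\fr p$. It therefore preserves $P$ and permutes the leaves of $\calH\oplus\fr v$. Composing with an element of $\widehat K$, we may make it preserve $Q$. This gives (d).

\emph{Step 3: compactness.}
The algebra $\fr a$ descends faithfully to Killing fields on $\widehat M$. In the isometry group of $\widehat M$, let $A$ be the closure of $\exp\fr a$ and let $I$ be the closure of $\Gamma A$. Then $A$ is abelian and normal in $I$, and $I$ acts orthogonally on $\fr a$. The group $\Gamma_0=\Gamma\cap I^0$ is a cocompact lattice in $I^0$, and $\Gamma_0A$ is dense in $I^0$.

We use two classical theorems. By Auslander's theorem \cite[Theorem~8.24]{Rag72}, the closure of the image of a discrete subgroup modulo a closed connected solvable normal subgroup has solvable identity component. Hence $I^0$ is solvable. By Mostow's theorem \cite[Theorem~3.3]{Rag72}, a lattice in a connected solvable Lie group meets the nilradical $I_1$ in a cocompact lattice. Hence $\Gamma_0I_1$ is closed. It contains $\Gamma_0A$, so it equals $I^0$, and $I^0=I_1$ by connectedness.

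The action of the nilpotent group $I^0$ on $\fr a$ is both unipotent and orthogonal, hence trivial. The kernel of $\Gamma$ on $\fr a$ is finite. So $\Gamma_0$ is finite and $I^0$ is compact. It follows that $\exp\fr a$ has bounded orbits in $Q$. The group $V$ is the product of $\exp\fr a$ with $K^0$ and the compact group generated by $[\fr b,\fr b]$, so its closure is compact. \qed

\subsection{Equivalent curves}
From now on we use only the properties (a)--(d). Let $Z$ be the identity component of the center of $G$. Since $V$ is dense in $G$,
\begin{equation}\label{dense}
\fr v=[\fr g,\fr g]\oplus(\fr v\cap\fr z),\qquad \exp(\fr v\cap\fr z)\text{ is dense in }Z.
\end{equation}
Let $\calN\supset K$ be the closed group of isometries of $Q$ that preserve $\calH$ and normalize $K$ and $\fr v$. It normalizes $G$, and $J=\calN G$ is a closed group.

\begin{lemma}\label{lem:equiv}
The group $J^0$ is compact. If two horizontal curves $c,c':\R\to Q$ have equivalent projections, then $c'(\cdot+\sigma)=wc$ for some $\sigma\in\R$ and $w\in\calN V\subset J$.
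\end{lemma}

\begin{proof}
Since $K$ acts cocompactly, $\calN/K$ is compact, and so is its open subgroup $\calN^0/(\calN^0\cap K)$. The connected group $\calN^0$ acts trivially on the torus $Z$, so $\calN^0\cap K$ is compact by (c). Thus $\calN^0$ and $J^0=\calN^0G$ are compact.

Two lifts of one curve differ by an element of $K$, and symmetries lift to $\calN$. It remains to consider a sliding family $\gamma_\rho$. Lift it to a family $c_\rho$ of horizontal curves. Then $c_\rho(0)=v_\rho c_0(0)$ for a smooth path $v_\rho$ in $V$ with $v_0=e$. The curves $v_\rho^{-1}c_\rho$ are horizontal, and their $\rho$-derivative at time $s$ is given by some $Y(\rho,s)\in\fr v$, with $Y(\rho,0)=0$. Let $\eta:TQ\to\fr v$ be the projection along $\calH$. As $\fr v$ preserves $\calH$, we have $d\eta(\calH,\fr v)=0$. Hence $\partial_sY=0$, so $Y=0$ and $c_1=v_1c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:twist}}
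We use the notation of Section~\ref{sec:twist}. The following lemma is what forces the momentum into $\fr m$, also when $\delta t$ is a singular element.

\begin{lemma}\label{lem:conj}
Fix $g\in\delta T$ and $\mu\in\fr m$. For every small $Y\in\fr g$, the element $e^Yg$ is $G$-conjugate to $e^{Y'}g$ for some $Y'\in\fr t$ with
$$|Y'|\leq C|Y|,\qquad \mu(Y')\geq\mu(Y)-C|Y|^2.$$
\end{lemma}

\begin{proof}
Since $\Ad_g$ is semisimple, $\fr g=\im(1-\Ad_g)\oplus\fr g^g$. The map $(W,Y_1)\mapsto e^We^{Y_1}ge^{-W}$ on this sum is a local diffeomorphism into $Gg$ at $0$. So $e^Yg$ is conjugate to $e^{Y_1}g$, where $Y_1\in\fr g^g$ is the component of $Y$ up to $O(|Y|^2)$. As $\mu$ is fixed by $g$, we get $\mu(Y_1)=\mu(Y)+O(|Y|^2)$.

An element of $\fr g^g$ commuting with $\fr t$ is fixed by $\delta$, so $\fr t$ is maximal abelian in $\fr g^g$. With respect to a $G$-invariant inner product, $\mu|_{\fr g^g}$ is therefore represented by a vector $\xi\in\fr t$. Let $Y'$ maximize $\mu$ on the adjoint orbit of $Y_1$ under $(G^g)^0$. Then $[\xi,Y']=0$. After a further conjugation in the centralizer of $\xi$ in $(G^g)^0$, we have $Y'\in\fr t$.
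\end{proof}

Choose horizontal fields $X_1,\dots,X_n$ on $M$ with $2H(p)=\sum p(X_i)^2$, and lift them to $Q$. A horizontal curve is described by its starting point $x$ and a control $u\in L^2([0,1],\R^n)$, through $\dot c=\sum u_iX_i$. For a minimizer we take the control of least norm, so that $\|u\|=\ell(\theta)$. The endpoint depends smoothly on $(x,u)$, and is sequentially continuous for weak convergence of $u$, see \cite{ABB20}. Together with ({\sf B}), this shows that minimizers exist over $U$ and that $\ell$ is lower semicontinuous. The flow of $\vec H$ is complete, because $H$ and $\Phi$ bound the covector over compact sets.

\emph{Step 1: continuity.}
Let $(c,t)$ be a minimizer for $\theta$, and put $g=\delta t$ and $x_1=c(1)$. Let $\Lie_x\calH\subset T_xQ$ be the span of the $X_i$ and their iterated brackets. By (ii), $\Lie_x\calH+\fr k_x=T_xQ$ for all $x$. Using this along the $G$-orbit of $x_1$, we see that $\fr h=\{Y\in\fr g\colon Y_{x_1}\in\Lie_{x_1}\calH\}$ satisfies $\fr h+\Ad_w\fr k=\fr g$ for every $w\in G$. By ({\sf A}), no conjugate of a nonzero element of $\fr m$ vanishes on $\fr h$.

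The commutators of flows in the usual proof of Chow's theorem \cite[Chapter~1]{Jea14} give a $C^1$ map $\psi$ from a Euclidean ball to $Q$ with $\psi(0)=x_1$ and $\im d_0\psi=\Lie_{x_1}\calH$. The point $\psi(y)$ is reached from $x_1$ by a horizontal curve whose length tends to $0$ with $y$. The map $\psi$ is transverse at $0$ to the orbit map $G\to Q$ of $x_1$. Parametrizing their fiber product, we get a $C^1$ map $\Psi:B\to G$ on a closed ball, with $\Psi(0)=e$ and $\im d_0\Psi=\fr h$, such that $\Psi(y)x_1$ is reached in the same way. Fix a flat metric on $T/S$ and the dual norm on $\fr m$. After shrinking $B$, there is $\eps>0$ such that
\begin{equation}\label{nondeg}
\big|\mu\circ\Ad_w^{-1}\circ\,(d_y\Psi\cdot\Psi(y)^{-1})\big|\geq2\eps
\end{equation}
for all $y\in B$, $w\in G$ and unit $\mu\in\fr m$.

Let $\theta'$ be close to $\theta$. Minimize $\dist(t'S,\theta')+\eps|y|$ over the compact set of pairs $(y,t')\in B\times T$ for which $\Psi(y)g=w\,\delta t'\,w^{-1}$ with some $w\in G$. Comparison with $(0,t)$ shows that the minimum is at most $\dist(\theta,\theta')$. In particular $y$ is interior to $B$.

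Suppose that $t'S\neq\theta'$ at the minimum, and let $-\mu\in\fr m$ be the differential of $\dist(\cdot,\theta')$ at $t'S$. Move $y$ by a small distance $\rho$ in a direction given by \eqref{nondeg}. By Lemma~\ref{lem:conj} at $\delta t'$, the pair remains admissible if we replace $t'$ by $e^{Y'}t'$, where $|Y'|=O(\rho)$ and $\mu(Y')\geq2\eps\rho-o(\rho)$. The functional drops by at least $\eps\rho-o(\rho)$, a contradiction.

So $t'\in\theta'$. Follow $c$ by a short horizontal curve to $\Psi(y)x_1$, and apply $w^{-1}$. The result satisfies \eqref{twist} for $t'$, so $\ell(\theta')\leq\ell(\theta)+o(1)$ as $\theta'\to\theta$. Thus $U$ is open and $\ell$ is continuous on it. Using ({\sf B}) and passing to limits of initial covectors, we conclude that $\Theta_R$ is closed in $U$.

\emph{Step 2: a dense set of normal minimizers.}
Let $D$ be the set of $\theta\in U$ at which $\frac12\ell^2-\phi$ has a local minimum for some smooth function $\phi$ defined near $\theta$. It is dense in $U$, since on any small ball we can take $\phi$ tending to $-\infty$ at the boundary. We claim that \emph{every} minimizer $(c,t)$ for $\theta\in D$ has an extremal lift satisfying \eqref{lift}.

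Put $g=\delta t$ and $\mu=d_\theta\phi\in\fr m$. Suppose that $Y\in\fr g$ is small and that the curve $c'$ with data $(x',u')$ satisfies $c'(1)=e^Ygx'$. By Lemma~\ref{lem:conj}, a $G$-translate of $c'$ is a competitor for $e^{Y'}\theta$. Hence
$$\tfrac12\|u'\|^2\geq\tfrac12\ell(e^{Y'}\theta)^2\geq\tfrac12\ell(\theta)^2+\mu(Y)-C|Y|^2.$$
So the data $(x,u)$ of $c$, with $Y=0$, give a local minimum of the smooth function $\frac12\|u'\|^2-\mu(Y)+C|Y|^2$ under the constraint $c'(1)=e^Ygx'$.

For $p\in T_x^*Q$, let $\lambda_p(s)$ be the transport of $p$ by the flow of $\sum u_i(s)X_i$. Apply the Lagrange multiplier rule, varying $u'$, $x'$ and $Y$ in turn. We obtain $(\nu,p)\neq0$ such that
\begin{equation}\label{linear}
\lambda_p(s)(X_i)=\nu u_i(s)\ \text{ a.e.},\qquad \lambda_p(1)=gp,\qquad \Phi(\lambda_p(1))=\nu\mu.
\end{equation}
If $\nu=0$, then $\lambda_p(1)$ annihilates $\calH+\fr g=TQ$, which is impossible. So we may take $\nu=1$. The first equation then says that $\lambda_p$ is an extremal, and the claim follows.

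\emph{Step 3: bounded lifts.}
By \eqref{linear}, the lifts of a minimizer that satisfy \eqref{lift} correspond to the solutions $p\in T_x^*Q$ of $\Lambda p=(u,0,0)$, where
$$\Lambda p=\Big(\big(\lambda_p(\cdot)(X_i)\big)_i,\ \ (\delta t)^{-1}\lambda_p(1)-p,\ \ \Phi(p)\bmod\fr m\Big).$$
The linear map $\Lambda$ depends continuously on $(x,u,t)$. Call its rank the rank of the minimizer. Neither the rank nor the norms of the solutions change when we apply an element $k$ as in ({\sf B}).

Let $U'\subset U$ be open and nonempty. Let $D_j$ be the set of $\theta\in D\cap U'$ having a minimizer of rank at most $j$. Choose the least $j$ such that $D_j$ is somewhere dense. Then there is a nonempty open set $W\subset U'$ in which $D_j$ is dense and which does not meet $D_{j-1}$. Fix $\theta\in D_j\cap W$. We claim that for some $R$, all points of $D_j$ near $\theta$ lie in $\Theta_R$.

Otherwise there are $\theta_i\to\theta$ in $D_j\cap W$ with $\theta_i\notin\Theta_i$. Each has a minimizer of rank exactly $j$. By ({\sf B}), we may assume that the data $(x_i,u_i,t_i)$ converge, the controls weakly. Since $\ell$ is continuous, the limit is a minimizer for $\theta$ and the norms $\|u_i\|$ converge to the norm of the limit. So the controls converge strongly, and $\Lambda_i\to\Lambda$. As $\theta\in D\setminus D_{j-1}$, the rank of $\Lambda$ is at least $j$. The least nonzero singular value of $\Lambda_i$ is therefore bounded away from zero. The equations $\Lambda_ip=(u_i,0,0)$ are solvable by Step~2, so they have uniformly bounded solutions. This contradicts $\theta_i\notin\Theta_i$.

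Since $D_j$ is dense in $W$ and $\Theta_R$ is closed in $U$, the set $\Theta_R$ contains a neighborhood of $\theta$. \qed

\subsection{Proof of Theorem~\ref{th:growth}~(a)}
Here $Q$ and $J$ are compact. Rational subspaces are dense in the Grassmannians of the Lie algebra of the torus $G/[G,G]K^0$. So there is a closed connected subgroup $G_1\supset[G,G]K^0$ whose Lie algebra has the dimension of $\fr v$ and is so close to it that
$$TQ=\calH\oplus\fr g_1.$$
We have $G=G_1Z$ and $\rank G_1=\rank\fr v$. The stabilizers of $G_1$ in $Q$ are finite, and their orders are bounded by compactness. We apply Theorem~\ref{th:twist} to $G_1$ with $\delta=e$, in which case ({\sf B}) is trivial. Identify $\fr g_1^*$ with $\fr g_1$ by an invariant inner product.

\emph{Step 1: the choice of $S$.}
Let $T$ be a maximal torus of $G_1$ containing a maximal torus $T_K$ of $K^0$.

If $r\geq1$, take $S=T_K$. The $\fr k$-component of $\mu\in\fr m$ commutes with $\fr t_K$ and is orthogonal to it, so it vanishes.

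If $r=0$, then $T=T_K$. Since $\fr k\neq\fr g_1$, the real root plane of some root $\alpha$ is orthogonal to $\fr k$. Take $S=(\ker\alpha)^0$. Then $\fr m$ is spanned by the coroot of $\alpha$. The three-dimensional subgroup belonging to $\alpha$ commutes with $S$ and rotates $\fr m$ into the root plane.

In both cases $\dim T/S=\max\{r,1\}$, and there is $w_0\in G_1$ commuting with $S$ such that $\Ad_{w_0}\fr m\perp\fr k$. In particular ({\sf A}) holds.

Since $S\subset K$ acts freely on the compact manifold $Q$, we have
\begin{equation}\label{small}
t\to e\quad\text{whenever}\quad tS\to S\ \text{ and }\ \min_x\dist(x,tx)\to0.
\end{equation}
Elements $t\neq e$ near $e$ have no fixed points, so $\ell>0$ on a punctured neighborhood $U_0\subset U$ of the identity of $T/S$.

Let $\theta\in\Theta_R\cap U_0$ have finite order $q$, and take $t$ and $\lambda$ as in \eqref{lift}. Then $t^q\in S$, so $w_0\lambda(s+q)=t^qw_0\lambda(s)$. The extremal $w_0\lambda$ annihilates $\fr k$, so it is the pullback of an extremal of $M$, and that extremal has period $q$. After rescaling, we obtain a closed geodesic $\gamma_\theta$ of length at most $q\,\ell(\theta)$.

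\emph{Step 2: for fixed $R$, each equivalence class contains $\gamma_\theta$ for a bounded number of $\theta$.}
We first show that there is $\eps=\eps(R)>0$ with the following property. If an extremal with $|\lambda(0)|\leq R$ has nonconstant projection $c$, and $c(\cdot+\sigma)=gc$ with $\sigma>0$ and $g\in G_1$, then $\sigma\geq\eps$.

If not, take such $c_i,g_i,\sigma_i$ with $\sigma_i\to0$, $c_i(0)\to x$ and $g_i\to g$. Then $gx=x$, so $g$ has finite order $k$, and $g_i^k=e^{Y_i}$ with $Y_i\to0$. Hamilton's equations give $|\ddot c_i|\leq C|\dot c_i|$ in a chart. The identity $c_i(k\sigma_i)=e^{Y_i}c_i(0)$ therefore reads
$$k\sigma_i\dot c_i(0)+o(\sigma_i|\dot c_i(0)|)=(Y_i)_{c_i(0)}+o(|Y_i|).$$
This contradicts $TQ=\calH\oplus\fr g_1$.

Let $(c_\theta,t_\theta)$ be the minimizer used for $\gamma_\theta$, extended to $\R$ and now parametrized by arc length. The shifts of $c_\theta$ realized by elements of $G_1$ form a group $\sigma_\theta\Z$. It contains $\ell(\theta)$, and $\sigma_\theta\geq\eps\ell(\theta)$.

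By Lemma~\ref{lem:equiv}, and since $J/J^0$ is finite, it suffices to bound the number of $\theta'$ for which $c_{\theta'}$ is a shift of $wc_\theta$ with $w\in J^0$. The connected group $J^0$ acts on $G$, hence on $G_1$, by inner automorphisms. So $\sigma_{\theta'}=\sigma_\theta$, and a $G_1$-conjugate of $t_{\theta'}$ shifts $c_\theta$ by $\ell(\theta')=j\sigma_\theta$, where $1\leq j\leq1/\eps$. For each $j$, the number of elements of $G_1$ realizing this shift is bounded by the order of a stabilizer. The number of their conjugates in $T$ is in turn bounded by means of the order of the Weyl group. This proves Step~2.

\emph{Step 3: the case $r\geq2$.}
By Theorem~\ref{th:twist}, some $\Theta_R\cap U_0$ contains a ball on which $\ell\leq C$. A ball in an $r$-dimensional torus contains at least $aL^{r+1}$ points of order at most $L/C$ when $L$ is large. Steps~1 and~2 give $N(L)\geq aL^{r+1}$.

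\emph{Step 4: the case $r\leq1$.}
Now $\fr m=\R\mu_0$, where $e^Y\mapsto\mu_0(Y)$ identifies $T/S$ with $\R/\Z$. We show that there are $\theta_0\in(0,1)$ and $R$ with
\begin{equation}\label{rankone}
\ell(\theta)\leq C\sqrt\theta\quad\text{and}\quad\theta\in\Theta_R\cap U_0\qquad\text{for }0<\theta<\theta_0.
\end{equation}
Near $x\in Q$ we use the coordinates $(y,Y)\mapsto e^Y\exp_x(y)$, with $y\in\calH_x$, $Y\in\fr g_1$ and $\exp_x$ the Riemannian exponential. All estimates are uniform in $x$.

Let $\Omega$ be the $\fr g_1$-valued curvature of $\calH$. As in the proof of Proposition~\ref{prop:Q}, its values span an ideal whose sum with $\fr k$ is $\fr g_1$. By ({\sf A}), $\mu_0\circ\Omega$ is nonzero at some point $x$. The horizontal lift of a suitable square of side $\rho$ in the $y$-variables goes from $x$ to $e^{Y_\rho}x$, where $Y_\rho$ is continuous in $\rho$, $Y_0=0$ and $\mu_0(Y_\rho)\geq a\rho^2$. Let $\theta(\rho)$ be the maximum of $\mu_0$ on the adjoint orbit of $Y_\rho$. It is attained in $\fr t$, as in Lemma~\ref{lem:conj}, so $\ell(\theta(\rho))\leq C\rho$. The function $\theta(\rho)$ is continuous, vanishes at $0$ and is at least $a\rho^2$. This proves the inequality in \eqref{rankone}.

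Now let $\theta>0$ be a small element of the dense set $D$ from the proof of Theorem~\ref{th:twist}. Take a minimizer $(c,t)$ on $[0,1]$, of length $\ell$, with a lift $\lambda$ satisfying \eqref{lift}. Write $\Phi(\lambda)=\beta\mu_0$, so that $|\lambda|\leq C(\ell+|\beta|)$. By \eqref{small}, $t=e^{Y_1}$ with $Y_1\in\fr t$ small, and $\mu_0(Y_1)=\theta$.

Use the coordinates at $x=c(0)$. Take an orthonormal frame
$$E_i=\partial_{y_i}+a_i\cdot\partial_y+b_i\cdot\partial_Y$$
of $\calH$, with $a_i$ and $b_i$ vanishing at the origin. Along $c$ we have $|y|+|Y|\leq C\ell$. Hence $|\dot Y|\leq C\ell^2$, and so $|Y|\leq C\ell^2$. The dilation field $E=y\cdot\partial_y+2Y\cdot\partial_Y$ satisfies
$$[E_i,E]=E_i-(Ea_i)\cdot\partial_y+(b_i-Eb_i)\cdot\partial_Y.$$
Along $c$,
$$Ea_i=O(\ell),\qquad b_i-Eb_i=O(|y|^2+|Y|)=O(\ell^2),\qquad \lambda(\partial_{y_i})=O(\ell+\ell|\lambda|).$$
Therefore
$$\frac{d}{ds}\lambda(E)=\sum_i\lambda(E_i)\,\lambda([E_i,E])=\ell^2+O\big(\ell^3(1+|\beta|)\big).$$
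The field $E$ vanishes at $c(0)$, and at $c(1)=e^{Y_1}x$ it equals the Killing field $2Y_1$. Integration gives
$$2\beta\theta=\ell^2+O\big(\ell^3(1+|\beta|)\big).$$
Since $\ell^2\leq C\theta$, the number $\beta$ is bounded for small $\theta$. So all small positive $\theta\in D$ lie in one set $\Theta_R$. This set is closed in $U$, and \eqref{rankone} follows.

Every reduced fraction $p/q\in(0,\theta_0)$ now gives a closed geodesic of length at most $C\sqrt{pq}$. Put $X=(L/C)^2$. For each $p\leq\frac12\sqrt{\theta_0X}$, the interval $(p/\theta_0,X/p]$ contains at least $\varphi(p)X/(2p^2)$ integers prime to $p$, where $\varphi$ is Euler's function. Summing over $p$ gives at least $aX\log X$ fractions. By Step~2, $N(L)\geq aL^2\log L$. \qed

\subsection{Proof of Theorem~\ref{th:growth}~(b)}
Here $\Gamma=K/K^0$ is infinite. We first find one closed geodesic whose lifts to $Q$ are unbounded, and then translate it by elements of $Z$.

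\emph{Step 1: the choice of $\delta$.}
Regard $K$ as a subgroup of $\mathrm O(\fr v)$, with closure $\overline K$. The group $\Gamma\subset\overline K/K^0$ is linear, and it is finitely generated because it is a quotient of $\pi_1(M)$. By Selberg's lemma it has a torsion-free subgroup of finite index. The preimage of this subgroup in $K$ meets $\overline K{}^0$ in a dense set. So we can choose $\delta\in K\cap\overline K{}^0$ of infinite order in $\Gamma$ and satisfying the following open and dense condition: its fixed vectors in $\overline{\fr k}\oplus\fr v$ are exactly those of a maximal torus $T'\ni\delta$ of $\overline K{}^0$. Let $S=(T'\cap K^0)^0$, which is a maximal torus of $K^0$. Let $T\supset S$ be a maximal torus of $G^\delta$.

By \eqref{dense}, a rational endomorphism of $\fr z$ that vanishes on $\fr v\cap\fr z$ is zero. Apply this to the squarefree part of the characteristic polynomial of $\Ad_\delta|_{\fr z}$, evaluated at $\Ad_\delta$. It follows that $\Ad_\delta$ is semisimple on $\fr z$, and hence on $\fr g$. The same holds for every element of $K$.

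The projection $\Pi:\fr z\to\fr z^\delta$ is a rational polynomial in $\Ad_\delta$, so it maps $\fr v\cap\fr z$ into $\fr v^\delta$. For $k\in K\cap T'$, the map $(\Ad_k-1)\Pi$ thus vanishes on $\fr v\cap\fr z$, and is zero. Hence $k$ fixes $\fr g^\delta=[\fr g,\fr g]^\delta\oplus\fr z^\delta$. In particular, $K\cap T'$ commutes with $\delta$ and $T$.

\emph{Step 2: one closed geodesic.}
An element of $\fr m$ is $S$-invariant and vanishes on $\fr s$, so it vanishes on $\fr k$. This gives ({\sf A}).

For ({\sf B}), suppose that $\dist(x,\delta tx)\leq L$, and choose $k\in K$ moving $x$ into a fixed compact set. Since $ktk^{-1}$ lies in the compact group $G$, the element $k\delta k^{-1}$ lies in a compact subset of $K$ depending only on $L$. So $kK^0$ belongs to one of finitely many left cosets of the centralizer of $\delta K^0$ in $\Gamma$. By the choice of $\delta$, the centralizer of $\delta K^0$ in the compact group $\overline K/K^0$ has identity component $T'K^0/K^0$. Hence $k=k_1k_2$, with $k_1$ in a compact subset of $K$ and $k_2\in K\cap T'$. Then $k_2x$ lies in a compact set, as required.

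Next, $U$ is not empty. Chow's theorem on the covering $Q/K^0$ of $M$ gives a horizontal curve from $x$ to $k\delta x$ with $k\in K^0$. As $K^0$ is normal in $\overline K{}^0$, we can write $\delta=s\delta'$, where $s\in S$ and $\delta'$ centralizes $K^0$. So $k\delta$ is $K^0$-conjugate to an element of $\delta S$.

By Theorem~\ref{th:twist}, some $\Theta_R$ contains a point $tS$ of finite order $q$. Rescaling the corresponding lift, we obtain an extremal $\lambda$ of unit speed that annihilates $\fr k$ and satisfies
$$\lambda(s+\tau)=\kappa\lambda(s),\qquad \kappa=\delta^qt^q\in K.$$
Here $\kappa$ has infinite order in $\Gamma$. In particular the minimizer is not constant, $\tau>0$, and the projection $c:\R\to Q$ of $\lambda$ is unbounded.

\emph{Step 3: its translates.}
Let $A$ denote conjugation by $\kappa$. It is semisimple on $\fr z$ and has infinite order there by (c). Let $Z'\neq\{e\}$ be the subtorus of $Z$ belonging to the eigenvalues of $A$ that are not roots of unity, and put
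$$F_j=\{z\in Z'\colon A^jz=z\}.$$
For $z\in F_j$, the extremal $z\lambda$ annihilates $\fr k$ and satisfies $z\lambda(s+j\tau)=\kappa^jz\lambda(s)$. It gives a closed geodesic $\gamma_z$ of length at most $j\tau$.

We have $|F_j|=\prod|\alpha^j-1|$, the product running over the eigenvalues of $A$ on $\fr z'$. By Kronecker's theorem, some $|\alpha|>1$. The product over the eigenvalues of modulus one is a positive almost periodic function of $j$. Hence $|F_j|\geq e^{aj}$ for a set of large $j$ with bounded gaps. It remains to show that each equivalence class contains $\gamma_z$ for at most $Cj$ elements $z\in F_j$.

\emph{Step 4: inequivalence.}
Divide the torus $J^0/[J^0,J^0]$ by the largest $A$-invariant subtorus on which all eigenvalues of $A$ are roots of unity. Let $\pi:J^0\to\overline Z$ be the resulting map. No eigenvalue of $A$ on $\overline Z$ is a root of unity. Since $Z$ is central in $J^0$, the kernel of $\pi|_{Z'}$ is finite. We need two facts.

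First, $\pi(V)$ contains no periodic point of $A$ other than $e$. Indeed, $\pi(V)=\exp\fr w$ with $\fr w=d\pi(\fr v)$, and the powers of $A$ are bounded on $\fr w$. A lattice vector in $\fr w$ has a finite orbit, so it is zero. Thus $\exp$ is injective on $\fr w$, while $A^j-1$ is invertible there.

Second, let $B\subset J^0$ be a closed $A$-invariant subgroup such that all eigenvalues of $A$ on its Lie algebra have modulus one. Then $\pi(B)$ is finite, again by Kronecker's theorem. This applies to $B_1=\calN\cap J^0$, because $A$ is orthogonal on $\fr k$ and trivial on $\fr n/\fr k$. It also applies to the group $B_2$ of elements of $J^0$ fixing $c$ pointwise. For if a Killing field $Y$ vanishes along $c$, then its Levi-Civita derivative $\nabla Y$ is parallel along $c$, and $|\nabla Y|$ is an $A$-invariant norm on such fields. So $\Sigma=\pi(B_1)\pi(B_2)$ is a finite group.

Fix $z\in F_j$, and let $z_1\in F_j$ be such that $\gamma_{z_1}$ is equivalent to $\gamma_z$. By Lemma~\ref{lem:equiv}, there is $w_1\in\calN V$ such that $g_1=z_1^{-1}w_1z$ shifts $c$ by some $\sigma$. Multiplying $w_1$ by a power of $\kappa^j$, we may assume that $0\leq\sigma<j\tau$. The elements of $J$ that shift $c$ by an amount in $[0,\tau]$ form a compact set. So $g_1$ lies in one of at most $Cj$ components of $J$.

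Suppose that $g_1$ and $g_2=z_2^{-1}w_2z$ lie in the same component. Then $g_2g_1^{-1}$ belongs to the compact group $J^0$ and shifts the unbounded curve $c$. The shift must be zero, so $g_2g_1^{-1}\in B_2$. Also $w_2w_1^{-1}\in\calN V\cap J^0=B_1V$. Hence $\pi(z_1z_2^{-1})\in\Sigma\,\pi(V)$. Its $|\Sigma|$-th power is a periodic point of $A$ in $\pi(V)$, and is therefore trivial. So $z_1z_2^{-1}$ lies in a finite subgroup of $Z'$ that does not depend on $j$.

We conclude that $N(j\tau)\geq|F_j|/(Cj)$. Since $N$ is nondecreasing, Step~3 gives $N(L)\geq e^{aL}$ for large $L$. This completes the proof of Theorem~\ref{th:growth}, and with it that of Theorem~\ref{th:main}. \qed

\end{document}
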